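\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathrm F}
\newcommand{\CS}{\mathcal S}
\newcommand{\val}{\operatorname{val}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Extending generalized semi-invariant distributions]{Short proofs of the extension theorems for generalized semi-invariant distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Hong and Sun on extending (generalized) semi-invariant distributions on $p$-adic varieties. The automatic extension theorem is reduced to finding a fixed point for a group of affine maps of the complex line, and needs no derived functors. The theorem on open orbits is reduced to one computation with geometric series, and needs no theory of definable measures.
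\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F$ be a non-archimedean local field of characteristic zero. All varieties, algebraic groups and morphisms in this paper are defined over $\F$. Varieties are reduced and separated, but may be reducible. They are written $\mathsf X,\mathsf G,\dots$, and their sets of $\F$-points, which are $\ell$-spaces in the sense of \cite{BZ}, are written $X,G,\dots$.

Fix a linear algebraic group $\mathsf G$ and a locally constant character $\chi:G\to\C^\times$. For an $\ell$-space $X$ with a continuous action of $G$, let $\CS(X)$ be the space of locally constant functions of compact support, and let $D(X)$ be its dual. We always let $G$ act on $D(X)$ with a twist by $\chi$:
\[
 (g\xi)(\phi):=\xi(\phi^g),\qquad\text{where }\ \phi^g(x):=\chi(g)\phi(gx).
\]
The fixed vectors are the $\chi$-invariant distributions. The problem is to extend such distributions from an open subset to the whole space. Hong and Sun \cite{HS} studied it by means of the following two notions.

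\begin{dfn}
For $k\geq0$, put
\[
 D(X)^{\chi,k}:=\{\xi\in D(X)\mid (g_0-1)\cdots(g_k-1)\xi=0\ \text{ for all }g_0,\dots,g_k\in G\},
\]
and put $D(X)^{\chi,-1}:=0$. A distribution is \emph{generalized $\chi$-invariant} if it lies in one of these spaces.
\end{dfn}

\begin{dfn}
Let $x$ be an $\F$-point of a $\mathsf G$-variety, and let $\mathsf H^0$ be the identity component of its stabilizer $\mathsf H$. The orbit $Gx$ is \emph{weakly $\chi$-admissible} if $G/H^0$ carries a non-zero $\chi$-invariant distribution.
\end{dfn}

Their paper has two main theorems, and we prove both. The first is the automatic extension theorem.

\begin{thm}[{\cite[Theorem 1.4]{HS}}]\label{main1}
Let $\mathsf U$ be a $\mathsf G$-stable open subvariety of a $\mathsf G$-variety $\mathsf X$. Suppose that no $G$-orbit in $X\setminus U$ is weakly $\chi$-admissible. Then the restriction map
\[
 D(X)^{\chi,k}\to D(U)^{\chi,k}
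\]
is bijective for every $k\geq0$. Thus each (generalized) $\chi$-invariant distribution on $U$ has a unique (generalized) $\chi$-invariant extension to $X$.
\end{thm}

The proof in \cite[Sections 2--4]{HS} shows that all generalized Ext groups of the boundary vanish. It uses Casselman's vanishing theorem for the homology of semisimple groups, the Hochschild--Serre spectral sequence, and projective resolutions of equivariant $\ell$-sheaves. We use none of these. On a single boundary orbit, the obstruction to extension is an action of the stabilizer $H$ on $\C$ by affine maps, and it vanishes if this action has a fixed point. A commutator in $H^0$ acts by a translation. It also acts with finite order, and hence trivially. So $H^0$ acts through a commutative group. By hypothesis this group contains a map which is not a translation, and the fixed point of that map is the one we need.

The second theorem allows admissible boundary orbits, at the cost of raising $k$. Recall that a variety has \emph{Gorenstein rational singularities} if it is normal, the higher direct images of the structure sheaf of a resolution vanish, and its canonical sheaf (the direct image of the sheaf of top forms on the smooth locus) is invertible.

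\begin{thm}[{\cite[Theorem 1.5]{HS}}]\label{main2}
Let $\mathsf X$ be a $\mathsf G$-variety with an open orbit $\mathsf U$. Let $f$ be a regular function on $\mathsf X$ with $f(gx)=\nu(g)f(x)$ for an algebraic character $\nu$ of $\mathsf G$. Put $\mathsf X_f:=\{f\neq0\}$, and suppose that
\begin{itemize}
\item $\mathsf U\subset\mathsf X_f$, with complement of codimension at least $2$;
\item $\mathsf X_f$ has Gorenstein rational singularities;
\item $\chi$ is trivial on the $\F$-points of the unipotent radical of $\mathsf G$.
\end{itemize}
Then every element of $D(U)^{\chi,k}$ extends to an element of $D(X)^{\chi,k+\dim\mathsf U}$.
\end{thm}

The proof in \cite[Sections 5--6]{HS} develops definable measures on semialgebraic spaces, and continues their zeta integrals by means of the rectilinearization theorem of Cluckers and Leenknegt. It separately proves local finiteness on $X_f$ by resolving singularities. We work on one resolution and treat the zeta integral as a formal series. It is then locally a sum of products of one-variable series, from which finiteness and rationality are read off together. The argument of \cite{HS} gives the order $2k+\dim\mathsf X$ in place of $k+\dim\mathsf U$.

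\begin{remarks}
(a) No result of \cite{HS} is used below, but several of its ideas are: the passage from orbits to varieties through Rosenlicht's theorem, the formula in Proposition \ref{shape} (\cite[Theorem 6.15]{HS}), and the use of a Laurent coefficient as the extension (see also \cite{GSS}). The use of rational singularities to obtain finiteness comes from \cite{HS} and \cite{AA}.

(b) Lemma \ref{orbit} includes the usual proof of Shapiro's lemma in degree one. Lemma \ref{local} adapts the stalk argument of \cite[Proposition 2.36]{BZ}. Cocycles appear as obstructions to extension in the appendix to \cite{Ho} by Hong and Carmeli. The local computation in Proposition \ref{rational} follows Igusa \cite{Ig} and Denef \cite{De}; it was applied to equivariant distributions in \cite{Sa}.

(c) Hong and Sun also prove an analogue of Theorem \ref{main1} for higher Ext groups. We do not treat it.
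\end{remarks}

Section \ref{secpre} lists the classical results that we quote and proves two lemmas common to both theorems. Theorem \ref{main1} is proved in Section \ref{secaut}, and Theorem \ref{main2} in Section \ref{seczeta}. These two sections are independent of each other.

\section{Algebraic groups and their orbits}\label{secpre}

\subsection{Some classical results}
We use the following theorems. The last three are needed only for Theorem \ref{main2}.

\begin{enumerate}
\item[(A)] The $\F$-points of a homogeneous $\mathsf G$-variety form finitely many $G$-orbits, all open \cite[Sections 3.1 and 6.4]{PR}. In particular, a surjective homomorphism of linear algebraic groups has an image of finite index on $\F$-points.

\item[(B)] (Borel--Tits) If $\mathsf S$ is connected and semisimple, the subgroup $S^+$ generated by the $\F$-points of the unipotent radicals of its parabolic subgroups is cocompact in $S$ \cite[6.14]{BT2}. Every connected $\mathsf G$ has a subgroup $\mathsf A\ltimes\mathsf V$, with $\mathsf A$ a split torus and $\mathsf V$ unipotent, such that $G/AV$ is compact \cite[Section 9]{BT1}.

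\item[(C)] (Rosenlicht) An irreducible $\mathsf G$-variety has a non-empty $\mathsf G$-stable open subvariety which admits an invariant morphism whose non-empty geometric fibres are orbits \cite[Theorem 2]{Ro}; see also \cite[Theorem 1.1]{BGR}.

\item[(D)] (Macintyre) Call a set of $\F$-points of an affine variety \emph{semialgebraic} if it is a finite Boolean combination of sets $\{x\mid\beta(x)\text{ is an $e$-th power in }\F\}$, with $\beta$ regular and $e\geq1$. Compact open sets are semialgebraic, and so are the images of semialgebraic sets under morphisms of affine varieties \cite{Ma}, \cite[Theorem 5.6]{PrR}, \cite[Section 2]{De}.

\item[(E)] (Hironaka) Let $\mathsf U_0$ be a smooth dense open subvariety of an irreducible variety $\mathsf X$. There is a proper birational morphism $\pi:\mathsf Y\to\mathsf X$, with $\mathsf Y$ smooth, which is an isomorphism over $\mathsf U_0$ and for which $\pi^{-1}(\mathsf X\setminus\mathsf U_0)$ is a divisor with simple normal crossings \cite{Hi}.

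\item[(F)] (Kempf) On a variety with rational singularities, a regular top form on the smooth locus pulls back to a regular form on every resolution \cite[p.~50]{KKMS}.
\end{enumerate}

\subsection{Discrete quotients}
In this subsection $\mathsf G$ is connected. Let $\mathsf N$ be its unipotent radical and $\Psi$ its lattice of algebraic characters. Put
\[
 G^1:=\{g\in G\mid\abs{\alpha(g)}=1\text{ for all }\alpha\in\Psi\}.
\]
This open normal subgroup contains $N$ and all commutators. The valuation embeds $G/G^1$ in $\operatorname{Hom}(\Psi,\Z)$.

\begin{lem}\label{torsion}
Let $\rho$ be a homomorphism from $G$ to a group, with open kernel. Then every element of $\rho(G^1)$ has finite order. If $\rho$ is trivial on $N$, then $\rho(G^1)$ is finite.
\end{lem}

\begin{proof}
Let $\mathsf M$ be a Levi factor of $\mathsf G$, with derived group $\mathsf S$ and connected centre $\mathsf T$. Each of the given generators of $S^+$ has conjugates tending to $1$, and so lies in $\ker\rho$. Hence $\rho(S)$ is finite by (B). The group $T\cap G^1$ is compact, because $\Psi$ restricts to a subgroup of finite index in the character lattice of $\mathsf T$. By (A), $S\,(T\cap G^1)$ has finite index in $M\cap G^1$. Therefore $\rho(M\cap G^1)$ is finite.

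Now $G^1=(M\cap G^1)\ltimes N$, and $\rho(N)$ is a torsion group since each element of $N$ lies in a compact subgroup. Both assertions follow.
\end{proof}

\subsection{Distributions on an orbit}\label{secorbit}
Let $\mathsf G$ be arbitrary again. Fix a compact open subgroup $K$ of $G^0\cap\ker\chi$, where $\mathsf G^0$ is the identity component.

\begin{lem}\label{smooth}
Every generalized $\chi$-invariant distribution $\xi$ is fixed by $K$.
\end{lem}

\begin{proof}
Let $\kappa\in K$ and let $\phi$ be a test function. The sequence $j\mapsto(\kappa^j\xi)(\phi)$ is polynomial, since one of its iterated differences vanishes. It is periodic, since $\phi$ has an open stabilizer. So it is constant.
\end{proof}

Let $O=Gx$ be an orbit in the $\F$-points of a $\mathsf G$-variety. Let $\mathsf H$ be the stabilizer of $x$, and let $\Delta$ be the determinant of the action of $\mathsf H$ on the tangent space $T_xO$. Put
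\[
 \psi:=\chi|_H\cdot\abs{\Delta}^{-1}.
\]
Call $\xi\in D(O)$ \emph{smooth} if it is fixed by an open subgroup of $G$. By the uniqueness of Haar measure, such a $\xi$ is a measure with locally constant density. Write $\xi_x\in\C$ for its density at $x$, relative to a fixed Haar measure on $T_xO$. Then $(h\xi)_x=\psi(h)\xi_x$ for $h\in H$. As usual for sections of a homogeneous line bundle, the map
\[
 \xi\mapsto\bigl(g\mapsto(g\xi)_x\bigr)
\]
identifies the smooth distributions with the functions $u:G\to\C$ which are right invariant under an open subgroup and satisfy
\begin{equation}\label{induced}
 u(hg)=\psi(h)u(g)\qquad(h\in H,\ g\in G).
\end{equation}
The action of $G$ becomes right translation. Thus $O$ carries a non-zero $\chi$-invariant distribution if and only if $\psi=1$. Applying this to $\mathsf G/\mathsf H^0$ gives
\begin{equation}\label{weak}
 O\text{ is weakly $\chi$-admissible}\iff\psi|_{H^0}=1.
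\end{equation}

\section{Fixed points and automatic extensions}\label{secaut}

\subsection{Rigid spaces}
Let $X$ be an $\ell$-space with an action of $G$. By a \emph{cocycle} on $X$ we mean a map $c:G\to D(X)$ such that
\[
 c(gg')=c(g)+g\,c(g')\qquad\text{and}\qquad c|_K=0.
\]
Each $K$-fixed $\zeta\in D(X)$ gives a cocycle $d\zeta:g\mapsto g\zeta-\zeta$.

\begin{dfn}
The space $X$ is \emph{rigid} if every cocycle on $X$ equals $d\zeta$ for exactly one $\zeta$.
\end{dfn}

Equivalently, for each cocycle $c$, the affine action $\zeta\mapsto g\zeta-c(g)$ has exactly one fixed point. We shall twice use the remark that if a normal subgroup has exactly one fixed point, then the whole group fixes that point.

Theorem \ref{main1} will be deduced from the following proposition.

\begin{prp}\label{rigid}
Let $\mathsf Z$ be a $\mathsf G$-variety such that no orbit in $Z$ is weakly $\chi$-admissible. Then $Z$ is rigid.
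\end{prp}

We first relate rigidity to extensions.

\begin{lem}\label{lift}
Let $Z\subset X$ be closed, $G$-stable and rigid, and put $U:=X\setminus Z$. Let $c$ be a cocycle on $X$, and let $\xi\in D(U)^K$ satisfy $d\xi=c|_U$. Then $\xi$ has a unique extension $\tilde\xi\in D(X)^K$ with $d\tilde\xi=c$. In particular, if $U$ is also rigid, then so is $X$.
\end{lem}

\begin{proof}
The sequence $0\to D(Z)\to D(X)\to D(U)\to0$ is exact. Extending $\xi$ arbitrarily and averaging over $K$, we get a $K$-fixed extension $\xi'$. The other $K$-fixed extensions are $\xi'+\zeta$ with $\zeta\in D(Z)^K$. The required condition is $d\zeta=c-d\xi'$, and the right side is a cocycle on $Z$.
\end{proof}

\subsection{The case of one orbit}

\begin{lem}\label{orbit}
An orbit $O$ which is not weakly $\chi$-admissible is rigid.
\end{lem}

\begin{proof}
Keep the notation of Section \ref{secorbit}. Since $\psi\neq1$, the map $d$ is injective.

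Let $c$ be a cocycle. For $\kappa\in K$ we have $c(g\kappa)=c(g)$ and $c(\kappa g)=\kappa c(g)$. So $c(g)$ is fixed by $K\cap gKg^{-1}$, and we may define $b(g):=c(g)_x$. This function is right $K$-invariant, and
\[
 b(hg)=b(h)+\psi(h)b(g)\qquad(h\in H,\ g\in G).
\]
Hence $H$ acts on $\C$, with open kernel, by the affine maps
\[
 \rho(h):z\mapsto\psi(h)z+b(h).
\]
The commutator of two elements of $\rho(H^0)$ is a translation. It has finite order by Lemma \ref{torsion} applied to $\mathsf H^0$, and so it is trivial. Thus $\rho(H^0)$ is commutative. By \eqref{weak}, one of its elements is not a translation, and therefore has a unique fixed point $a$. Then $a$ is the unique fixed point of $H^0$, and so it is fixed by $H$.

This says that $b(h)=a-\psi(h)a$ for $h\in H$. Hence $u:=b-a$ satisfies \eqref{induced}, and corresponds to some $\zeta\in D(O)^K$. For all $g,g'\in G$,
\[
 \bigl(g'(g\zeta-\zeta)\bigr)_x=b(g'g)-b(g')=\bigl(g'c(g)\bigr)_x .
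\]
Therefore $d\zeta=c$.
\end{proof}

\subsection{Localization}

\begin{lem}\label{local}
Let $p:X\to Y$ be a continuous $G$-invariant map of $\ell$-spaces. If every fibre $X_y$ is rigid, then $X$ is rigid.
\end{lem}

\begin{proof}
Let $C_0(X)$ be the quotient of $\CS(X)$ by the span of all $\phi^\kappa-\phi$ with $\kappa\in K$. Let $C_1(X)$ be the quotient of $\C[G]\otimes\CS(X)$ by the span of the elements
\[
 gg'\otimes\phi-g\otimes\phi-g'\otimes\phi^g\qquad\text{and}\qquad\kappa\otimes\phi\quad(\kappa\in K).
\]
Their duals are $D(X)^K$ and the space of cocycles, and $d$ is the transpose of
\[
 \partial_X:C_1(X)\to C_0(X),\qquad g\otimes\phi\mapsto\phi^g-\phi .
\]
So $X$ is rigid if and only if $\partial_X$ is bijective.

The algebra $\CS(Y)$ acts on $\CS(X)$ through $p$, and this action commutes with $G$. Hence $\partial_X$ is a map of non-degenerate $\CS(Y)$-modules, or equivalently of sheaves on $Y$ \cite[Proposition 1.14]{BZ}. The stalk of $\CS(X)$ at $y$ is $\CS(X_y)$: restriction to $X_y$ is surjective, and if $\phi$ vanishes on $X_y$, then the compact set $p(\operatorname{supp}\phi)$ misses a neighbourhood of $y$. Taking stalks commutes with direct sums and cokernels, so the stalk of $\partial_X$ at $y$ is $\partial_{X_y}$. All these maps are bijective, and hence so is $\partial_X$.
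\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\begin{proof}[Proof of Proposition \ref{rigid}]
By \eqref{weak}, the hypothesis is unchanged when $\mathsf G$ is replaced by $\mathsf G^0$. Rigidity for the normal subgroup $G^0$ implies rigidity for $G$. So we may assume that $\mathsf G$ is connected.

We use noetherian induction, the empty space being rigid. Apply (C) to an irreducible component of $\mathsf Z$ from which the other components have been removed. We obtain a non-empty $\mathsf G$-stable open subvariety $\mathsf Z_0$ and a continuous invariant map on $Z_0$. By (A), each fibre of this map is a finite disjoint union of orbits which are open in the fibre. So $Z_0$ is rigid by Lemmas \ref{orbit} and \ref{local}. Its complement is rigid by induction, and Lemma \ref{lift} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The space $Z:=X\setminus U$ is rigid by Proposition \ref{rigid}. In particular $D(Z)^{\chi,0}=0$, and hence $D(Z)^{\chi,k}=0$ for all $k$. This proves injectivity.

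We prove surjectivity by induction, starting from $k=-1$. Let $\xi\in D(U)^{\chi,k}$. For $g\in G$, let $c(g)\in D(X)^{\chi,k-1}$ be the unique extension of $g\xi-\xi$. By this uniqueness and Lemma \ref{smooth}, $c$ is a cocycle. Lemma \ref{lift} gives an extension $\tilde\xi$ of $\xi$ with $(g-1)\tilde\xi=c(g)$ for all $g$. Thus $\tilde\xi\in D(X)^{\chi,k}$.
\end{proof}

\section{Zeta series and extensions from an open orbit}\label{seczeta}

Throughout this section we are in the setting of Theorem \ref{main2}, and $n:=\dim\mathsf U$. By (A) and Section \ref{secorbit}, every generalized $\chi$-invariant distribution on $U$ is a measure with locally constant density.

\subsection{The density of a generalized invariant distribution}
An \emph{$m$-volume form} on $\mathsf U$ is a section $\omega$ of the $m$-th power of the canonical bundle. It defines a measure $\abs{\omega}^{1/m}$ on $U$.

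\begin{prp}\label{shape}
Suppose that $\mathsf G$ is connected, and that $\eta\in D(U)^{\chi,k}$ is non-zero and supported on one orbit $O=Gx$. Then
\begin{equation}\label{density}
 \eta=\varepsilon\cdot P(\val\alpha_1,\dots,\val\alpha_r)\cdot\prod_{i=1}^r\abs{\alpha_i}^{s_i}\cdot\abs{\omega}^{1/m},
\end{equation}
where
\begin{itemize}
\item the $\alpha_i$ are invertible regular functions on $\mathsf U$, $s_i\in\C$, $P$ is a polynomial of degree at most $k$, and $\omega$ is an $m$-volume form on $\mathsf U$;
\item on the $\F$-points of a dense open subvariety $\mathsf U_0$, the function $\varepsilon$ depends only on the classes in $\F^\times/(\F^\times)^e$ of finitely many invertible regular functions $\beta_j$ on $\mathsf U_0$, for some $e\geq1$.
\end{itemize}
\end{prp}

\begin{proof}
We use the notation of Section \ref{secpre}, and identify $\mathsf U$ with $\mathsf G/\mathsf H$. An algebraic character of infinite order is surjective. So (A) shows that
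\begin{equation}\label{finite}
 \text{an algebraic character $\gamma$ of $\mathsf H$ with $\abs{\gamma}=1$ on $H$ has finite order.}
\end{equation}

\emph{The form $\omega$.} Since $\eta\neq0$, the orbit $O$ carries a non-zero $\chi$-invariant distribution, and so $\chi|_H=\abs{\Delta}$. By Lemma \ref{torsion}, $\log\abs{\chi}$ vanishes on $G^1$. It is therefore a real linear combination of the functions $\val\alpha$ with $\alpha\in\Psi$. Thus $\val\Delta$ is a real linear combination of their restrictions to $H$. All these functions are integer valued, so the coefficients can be chosen rational. By \eqref{finite}, we get $\Delta^m=\delta|_{\mathsf H}$ for some $m\geq1$ and $\delta\in\Psi$. A non-zero vector of $(\wedge^nT_x^*\mathsf U)^{\otimes m}$ then extends to a nowhere vanishing $m$-volume form $\omega$ with $g^*\omega=\delta(g)\omega$.

\emph{The functions $\alpha_i$.} Let $\Lambda$ be the lattice $G/G^1H$ modulo torsion. A homomorphism $\Lambda\to\Z$ is a rational multiple of $\val\alpha$ for some $\alpha\in\Psi$ with $\abs{\alpha}=1$ on $H$. By \eqref{finite}, we may take $\alpha$ trivial on $\mathsf H$. Choose such characters $\alpha_1,\dots,\alpha_r$ whose valuations form a basis of $\operatorname{Hom}(\Lambda,\C)$. They descend to invertible functions on $\mathsf U$.

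\emph{The polynomial $P$.} The character $\chi':=\chi\abs{\delta}^{-1/m}$ is trivial on $H$, so it is a function on $O$. Write $\eta=P\chi'\abs{\omega}^{1/m}$ on $O$. The measure $\chi'\abs{\omega}^{1/m}$ is $\chi$-invariant, so the function $P$ is killed by any $k+1$ difference operators. The action of $G$ on $D(O)^{\chi,k}$ has open kernel by Lemma \ref{smooth}. By Lemma \ref{torsion}, each element of $G^1$ acts with finite order. It also acts unipotently, and hence trivially. Thus $P$ is a function on $G/G^1H$. For the same reason it is invariant under the torsion of this group. It is therefore a polynomial of degree at most $k$ on $\Lambda$.

\emph{The function $\varepsilon$.} Since $\chi'$ is trivial on $N$, Lemma \ref{torsion} shows that some power $\chi'^{\,d}$, $d\geq1$, factors through $\Lambda$. So $\chi'=\varepsilon\prod_i\abs{\alpha_i}^{s_i}$, where $\varepsilon$ is a character of $G$ which is trivial on $H$ and satisfies $\varepsilon^d=1$. Viewing $\varepsilon$ as a function on $O$ and extending it by zero to $U$, we obtain \eqref{density}.

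Take $\mathsf A\ltimes\mathsf V$ as in (B). The $d$-th powers have finite index in $A$, so there is a compact open set $C\subset G$ with
\[
 G=\{ca^dv\mid c\in C,\ a\in A,\ v\in V\}.
\]
As $V$ is divisible, $\varepsilon(ca^dv)=\varepsilon(c)$. Hence each of the finitely many level sets of $\varepsilon$ in $O$ is the image of a set $C'\times A\times V$, with $C'$ compact open, under the morphism $(c,a,v)\mapsto ca^dvx$. Let $\mathsf U_0\subset\mathsf U$ be a non-empty affine open subvariety. Its preimage under this morphism is affine, so by (D) the level sets of $\varepsilon$ in $U_0$ are semialgebraic. Let the $\beta_j$ be the non-zero functions occurring in their descriptions, and let $e$ be a common multiple of the exponents. It remains to shrink $\mathsf U_0$ so that the $\beta_j$ become invertible.
\end{proof}

\subsection{Rationality of the zeta series}
For $\eta\in D(U)^{\chi,k}$ and $\phi\in\CS(X)$, consider the formal series
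\[
 \mathrm Z(\eta,\phi):=\sum_{j\in\Z}t^j\int_{\{x\in U\,\mid\,\val f(x)=j\}}\phi\,\eta .
\]

\begin{prp}\label{rational}
These integrals converge absolutely. The series $\mathrm Z(\eta,\phi)$ is the Laurent expansion at $t=0$ of a rational function, which has a pole of order at most $n+k$ at $t=1$.
\end{prp}

\begin{proof}
By (A) and linearity, we may replace $G$ by $G^0$ and suppose that $\eta$ is non-zero and supported on one orbit $G^0x$. Replace $\mathsf U$ by $\mathsf G^0x$, and $\mathsf X$ by the closure of $\mathsf G^0x$. The hypotheses persist, because the irreducible components of the normal variety $\mathsf X_f$ are disjoint. Write $\eta$ as in \eqref{density}, and take $\pi:\mathsf Y\to\mathsf X$ as in (E). We claim that
\begin{equation}\label{regular}
 \text{on $\pi^{-1}(\mathsf X_f)$, the $\alpha_i$ are invertible and $\omega$ is regular.}
\end{equation}
Indeed, the functions $\alpha_i^{\pm1}$ extend to $\mathsf X_f$ by normality and the codimension hypothesis. For the same reason, if $\sigma$ is a local generator of the canonical sheaf of $\mathsf X_f$, then $\omega/\sigma^{\otimes m}$ extends to a regular function. Finally, $\pi^*\sigma$ is regular by (F).

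Proper subvarieties have measure zero, so we may compute the integrals on $Y$. At each point of $Y$ there are local coordinates $y_1,\dots,y_n$ in which each of
\[
 f,\qquad\alpha_i,\qquad\beta_j,\qquad\omega/(dy_1\wedge\dots\wedge dy_n)^{\otimes m}
\]
is a unit times a Laurent monomial. Let $d_l\geq0$, $a_{il}$ and $b_l$ be the exponents of $y_l$ in $f$, $\alpha_i$ and $\omega$, and put $z_l:=b_l/m+\sum_is_ia_{il}$. If $d_l=0$, the generic point of the divisor $y_l=0$ lies over $\mathsf X_f$, and \eqref{regular} gives $a_{il}=0$ and $b_l\geq0$. Thus
\begin{equation}\label{positive}
 d_l=0\ \Longrightarrow\ z_l\text{ is real and }z_l\geq0 .
\end{equation}

On a small neighbourhood of the point, $\phi\circ\pi$ is constant, and the units have constant absolute values and constant classes modulo $e$-th powers. There $\varepsilon$ depends only on the classes of the $y_l$ in the finite group $\F^\times/(\F^\times)^e$. So it is a linear combination of products $\prod_l\theta_l(y_l)$ of characters of finite order.

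The support of $\phi\circ\pi$ is compact, since $\pi$ is proper. Partition it into finitely many sets, each a product of balls $B_1\times\dots\times B_n$ inside one such neighbourhood. Then $\mathrm Z(\eta,\phi)$ is a finite linear combination of terms
\[
 t^{c}\prod_{l=1}^n\int_{B_l}\theta_l(y)\,\abs{y}^{z_l}\,(\val y)^{k_l}\,t^{d_l\val y}\,dy\qquad\Bigl(c\in\Z,\ \sum_lk_l\leq k\Bigr).
\]
If $0\notin B_l$, the $l$-th factor is a multiple of a power of $t$. Otherwise it is a multiple of
\[
 \sum_{j\geq j_0}j^{k_l}\,(w_l\,t^{d_l})^j,\qquad w_l:=\theta_l(\varpi)\abs{\varpi}^{1+z_l},
\]
where $\varpi$ is a uniformizer. If $d_l=0$, this numerical series converges absolutely by \eqref{positive}. If $d_l>0$, it is a Laurent polynomial divided by $(1-w_lt^{d_l})^{k_l+1}$. The same computation with absolute values shows that the coefficient of each power of $t$ converges absolutely. The order of the pole at $t=1$ is at most $\sum_l(k_l+1)\leq n+k$.
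\end{proof}

\subsection{Proof of Theorem \ref{main2}}
For $p\in\C[t,t^{-1}]$ and a generalized $\chi$-invariant distribution $\eta$ on $U$, define $E(p,\eta)\in D(X)$ by
\[
 E(p,\eta)(\phi):=\text{the constant term of $p\cdot\mathrm Z(\eta,\phi)$ in its expansion in powers of $t-1$}.
\]
If $\phi\in\CS(U)$, then $\mathrm Z(\eta,\phi)$ is a Laurent polynomial whose value at $t=1$ is $\eta(\phi)$. So $E(1,\eta)$ extends $\eta$.

Let $g\in G$ and $a:=\val\nu(g)$. A change of variables gives $\mathrm Z(g\eta,\phi)=t^a\,\mathrm Z(\eta,\phi^g)$. Hence $gE(p,\eta)=E(t^{-a}p,g\eta)$, that is,
\begin{equation}\label{leibniz}
 (g-1)E(p,\eta)=E\bigl((t^{-a}-1)p,\,g\eta\bigr)+E\bigl(p,\,(g-1)\eta\bigr).
\end{equation}
For $d\in\Z$, let $W_d$ be the span of the distributions
\[
 E\bigl((t-1)^ip,\eta\bigr)\qquad\text{with }\ \eta\in D(U)^{\chi,j},\quad i,j\geq0,\quad j-i\leq d.
\]
By \eqref{leibniz}, $(g-1)W_d\subset W_{d-1}$. By Proposition \ref{rational}, $W_{-n-1}=0$. If $\eta\in D(U)^{\chi,k}$, then $E(1,\eta)$ lies in $W_k$, and so it is killed by any product of $k+n+1$ operators $g-1$. This proves Theorem \ref{main2}. \qed

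\subsection{A variant}
At the end of \cite[Section 6]{HS}, the Gorenstein hypothesis is traded for the existence of a non-zero semi-invariant volume form $\omega$ on $\mathsf U$, while $\mathsf X_f$ is still assumed to have rational singularities. The above proof covers this case too. In Proposition \ref{shape} we may use the given $\omega$, with $m=1$. It extends to the smooth locus of $\mathsf X_f$ by the codimension hypothesis, so (F) applies to it directly and gives \eqref{regular}. The Gorenstein hypothesis was used nowhere else.

\end{document}
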